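\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Bounds on the near-threshold {\boldmath $p\bar p$} enhancement in
{\boldmath $J/\psi\to\omega p\bar p$}\\ from the annihilation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The near-threshold enhancement of the $^1S_0$ $p\bar p$ mass spectrum in
$J/\psi\to\omega p\bar p$ is bounded from above and below in terms of the
nucleon--antinucleon inelasticity. The bounds hold for short-ranged
production, for any force outside the annihilation region, and for any
local optical potential $V$ inside it whose attraction obeys a one-sided
limit. The strength and shape of the absorption are arbitrary, and the
exponents in the bounds are optimal. With the inelasticities of Zhou and
Timmermans, an annihilation radius of 1.2~fm and
${\rm Re}\,V\ge-100\,{\rm MeV}-|{\rm Im}\,V|$, the squared amplitude falls
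by a factor between 1.45 and 2.36 from 3 to 23~MeV above threshold. The
enhancement, so far obtained from individual models, thus follows from the
annihilation rate. Under the same conditions an isoscalar final state
interaction cannot produce the much steeper line shape fitted by BES in
$J/\psi\to\gamma p\bar p$, even if the long-range force generates a pole
near threshold.
\end{abstract}

\maketitle

Charmonium decays give access to nucleon--antinucleon ($N\bar N$) pairs at
relative momenta that are hard to reach with antiproton beams. If the pair
recoils against a single meson, conservation laws also select its spin and
isospin. Such decays are therefore a major source of information on the
low-energy $N\bar N$ force and on the states it may bind.

The best known case is the sharp threshold peak that the BES Collaboration
found in $J/\psi\to\gamma p\bar p$~\cite{Bai}, later assigned to the
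$^1S_0$ wave~\cite{BES12}. No such peak appears in
$J/\psi\to\omega p\bar p$~\cite{BES07,BES13}, where the only $S$ wave
allowed is the isoscalar one, $^{11}S_0$ in the notation
$^{(2I+1)(2S+1)}L_J$. BES and BESIII both took this as evidence against an
explanation of the peak by the final state interaction (FSI).

Haidenbauer, Mei{\ss}ner and Sibirtsev~\cite{HMS} replied that the
$\omega p\bar p$ spectrum does exceed phase space near threshold. They
described the excess with the J\"ulich potential and the Watson--Migdal
prescription~\cite{WM}, in which the decay amplitude is proportional to
the elastic $N\bar N$ amplitude. That prescription can differ drastically
from a distorted-wave calculation with the same
potential~\cite{Entem,Kang}. Later studies of these decays therefore solve
the scattering problem for a chiral potential~\cite{Kang,Dai}, a square
well with pion exchange~\cite{MS}, or the Paris potential~\cite{DLW}; see
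Ref.~\cite{recent} for recent work along these lines. Each result belongs
to the potential chosen. This is a real limitation, because the available
potentials differ widely at short distances and disagree even on whether
the $^{11}S_0$ wave has a shallow quasi-bound state~\cite{CHW}.

Here we replace the choice of a potential by an inequality on it. We prove
that the enhancement lies between two explicit bounds, in which the
inelasticity is the only scattering information needed. To our knowledge
no bounds of this kind have been given before. We then apply them to both
decays.

The $^1S_0$ part of the spectrum can be written as
\begin{equation}
\frac{d\Gamma}{dM}\propto q^3\,k\,|A(k)|^2,\qquad
k^2=\frac{M^2}{4}-m^2 .
\label{rate}
\end{equation}
Here $M$ is the mass of the pair, $m$ the nucleon mass, and $q$ the
momentum of the $\omega$ or photon, which is emitted in a $P$ wave. (The
squared amplitude of Ref.~\cite{HMS} includes the factor $q^2$, which adds
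slightly to the enhancement.) We begin in the isospin limit. The
scattering wave function obeys
\begin{equation}
u''=(mV-z)\,u,\qquad
u\to\frac{S e^{ikr}-e^{-ikr}}{2ik},
\label{schr}
\end{equation}
with $z=k^2$ and $u(0)=0$. Annihilation takes place in a core $r\le R$.
There $V=V_R-iW$ is local and energy independent, with $rV$ bounded and
$W\ge0$ not identically zero. Outside the core the interaction only has to
conserve flux.

Let $\varphi(r,z)$ be the solution in the core with $\varphi(0)=0$ and
$\varphi'(0)=1$, so that $u=C(k)\varphi$. For a pointlike source of
constant strength $N$ the amplitude, including all rescatterings, is
\begin{equation}
A(k)=N u'(0)=N\,C(k),
\label{amp}
\end{equation}
as in Ref.~\cite{Kang}. Extended sources are treated below.
Equation~(\ref{schr}) gives $({\rm Im}\,u^*u')'=-mW|u|^2$ in the core.
The quantity ${\rm Im}\,u^*u'$ vanishes at the origin and equals
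$-(1-\eta^2)/4k$ at infinity, where $\eta=|S|$. Hence
\begin{equation}
|A(k)|^2=|N|^2\,\frac{\Sigma(k)}{D(z)},
\label{ident}
\end{equation}
with
\begin{equation}
\Sigma=\frac{1-\eta^2}{4k},\qquad
D=m\int_0^R W|\varphi|^2\,dr .
\label{defs}
\end{equation}
The function $\Sigma$ is proportional to $k$ times the annihilation cross
section in this wave. At threshold it equals $|{\rm Im}\,a|$, where $a$ is
the scattering length. It contains the whole effect of the long-range
force, since $D$ depends on the core alone.

Equation~(\ref{ident}) is flux conservation, and the idea behind it is
old. It underlies the use of transmission coefficients for compound
nuclei~\cite{HF} and the treatment of zero-range annihilation in
Ref.~\cite{BSS}. For $p\bar p$ production, Bugg~\cite{Bugg} linked the
threshold structure to the annihilation cross section, and Dalkarov
{\it et al.}~\cite{DKV} found $|A|^2\propto1/k$ away from threshold in a
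solvable absorptive model. The difficulty is that $kR$ is of order one in
the region of interest. Thus $D$ is not constant, and it depends on an
unknown, strong, complex potential. Our main result controls its
variation.

Choose two momenta $k_1<k_2$. Suppose that, for some $c\ge0$ and some real
potential $V_<$ with $rV_<$ bounded,
\begin{equation}
V_R(r)+c\,W(r)\ge V_<(r),\qquad 0<r\le R .
\label{cond}
\end{equation}
Suppose also that the regular solution $\chi(r,z)$ for $V_<$, normalized
like $\varphi$, has no node in $(0,R]$ at $z=k_2^2$. Then the enhancement
${\cal F}=|A(k_1)|^2/|A(k_2)|^2$ satisfies
\begin{equation}
\frac{\Sigma(k_1)}{\Sigma(k_2)}\,Q^{-(\nu+1)}
\le{\cal F}\le
\frac{\Sigma(k_1)}{\Sigma(k_2)}\,Q^{\nu-1},
\label{main}
\end{equation}
where
\begin{equation}
\nu=\sqrt{1+c^2},\qquad
Q=\frac{\chi(R,k_1^2)}{\chi(R,k_2^2)}>1 .
\label{Q}
\end{equation}
For a constant $V_<=-V_0$ and $K_i^2=k_i^2+mV_0$, the node condition reads
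$K_2R<\pi$, and
\begin{equation}
Q=\frac{K_2\sin K_1R}{K_1\sin K_2R}.
\label{Qconst}
\end{equation}
Condition~(\ref{cond}) puts no upper limit on absorption, repulsion or
barriers. For $c>0$ it also admits attraction of any depth, provided that
it is accompanied by absorption.

To prove Eq.~(\ref{main}), fix $r\in(0,R]$ and $z\in[k_1^2,k_2^2]$. By
Sturm's comparison theorem, $\chi>0$ on $(0,R]$. For a continuous,
piecewise smooth function $g$ with $g(y)=O(y)$ at the origin and $g(r)=0$,
put
\begin{equation}
J[g]=\int_0^r\left\{|g'|^2+(mV-z)|g|^2\right\}dy .
\end{equation}
For every $x\in(0,r)$ we have
\begin{align}
{\rm Re}\,J-c\,{\rm Im}\,J
&\ge\int_0^r\left\{|g'|^2+(mV_<-z)|g|^2\right\}dy\nonumber\\
&=\int_0^r\chi^2\,|(g/\chi)'|^2\,dy
\ \ge\ \frac{|g(x)|^2}{G_<(x)},
\label{form}
\end{align}
where $G_<(x)=\chi(x)^2\int_x^r\chi^{-2}dy$. The first step is
Eq.~(\ref{cond}). The second is Jacobi's identity, an integration by parts
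whose boundary term $|g|^2\chi'/\chi$ vanishes at both ends. The third is
the Cauchy--Schwarz inequality applied to
$g(x)/\chi(x)=-\int_x^r(g/\chi)'dy$.

If $\varphi(r)$ were zero, we would have $J[\varphi]=0$, and
Eq.~(\ref{form}) would force $\varphi\equiv0$. So $\varphi$ has no zero in
$(0,R]$, and we may define
\begin{equation}
g_x(y)=\varphi(x)\varphi(y)\int_{\max(x,y)}^r\frac{dt}{\varphi(t)^2},
\quad G(x)=g_x(x).
\end{equation}
This function vanishes at $y=0$ and $y=r$, and it solves
$-g_x''+(mV-z)g_x=\delta(y-x)$. Multiplying by $g_x^*$ and integrating
gives $J[g_x]=G(x)^*$. Equation~(\ref{form}) then becomes
${\rm Re}\,G+c\,{\rm Im}\,G\ge|G|^2/G_<$, that is,
\begin{equation}
\left|G(x)-\frac{1+ic}{2}\,G_<(x)\right|\le\frac{\nu}{2}\,G_<(x).
\label{disc}
\end{equation}
The diagonal Green function of every admissible core therefore lies in a
disc fixed by $V_<$ and $c$.

Next let a dot denote $\partial/\partial z$. The radial equation gives
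$(\varphi\dot\varphi'-\varphi'\dot\varphi)'=-\varphi^2$, the Wronskian
relation familiar from Wigner's causality bound~\cite{Wigner}. Since
$\dot\varphi=O(y^3)$ at the origin, two integrations yield
\begin{equation}
-\frac{\dot\varphi(r)}{\varphi(r)}
=\int_0^r\frac{dy}{\varphi(y)^2}\int_0^y\varphi(x)^2dx
=\int_0^rG(x)\,dx .
\end{equation}
In the same way $\tau(r)\equiv-\dot\chi(r)/\chi(r)=\int_0^rG_<\,dx$, and
the double integral shows that $\tau$ is positive and increases with $r$.
Integrating Eq.~(\ref{disc}) over $x$, we obtain
\begin{equation}
\left|\frac{\dot\varphi(r)}{\varphi(r)}+\frac{1+ic}{2}\,\tau(r)\right|
\le\frac{\nu}{2}\,\tau(r).
\label{disc2}
\end{equation}
Its real part, together with $\tau(r)\le\tau(R)$, gives
\begin{equation}
-(\nu+1)\,\tau(R)\le\frac{\partial\ln|\varphi(r)|^2}{\partial z}
\le(\nu-1)\,\tau(R).
\end{equation}
The integral of $\tau(R)$ from $k_1^2$ to $k_2^2$ is $\ln Q$, so that
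\begin{equation}
Q^{-(\nu+1)}\le\frac{|\varphi(r,k_2^2)|^2}{|\varphi(r,k_1^2)|^2}
\le Q^{\nu-1}
\end{equation}
at every point of the core. Because $W\ge0$, the ratio
$D(k_2^2)/D(k_1^2)$ obeys the same bounds. With Eq.~(\ref{ident}) this
proves Eq.~(\ref{main}).

Neither exponent can be reduced. For $c=0$, take $V_R=V_<$ and concentrate
$W$ on a thin shell at $r_0$. Then $D\propto\chi(r_0,z)^2$. The lower
bound is approached for $r_0\to R$ and the upper bound for $r_0\to0$, for
any $V_<$, $k_1$ and $k_2$.

For $c>0$, take $V_<=-V_0$ with $\Delta=\pi^2/R^2-mV_0-z$ small and
positive, and set $mV=-mV_0-(c+i)t\Delta$ with $t>0$. Add a strongly
absorbing thin shell at $R$, so that $D\propto|\varphi(R)|^2$ in the
limit. The square-well solution gives $\tau(R)=1/\Delta+O(1)$ and, at
fixed potential,
\begin{equation}
\frac{\dot D}{D}=-\frac{2}{\Delta}\,{\rm Re}\,\frac{1}{1-(c+i)t}+O(1).
\end{equation}
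For $t=c/[\nu(\nu\pm1)]$ the real part equals $(1\pm\nu)/2$. Both
exponents are thus attained when $k_2\to k_1$ and then $\Delta\to0$.
Moreover, some limit on the attraction is indispensable. If $V_R$ is deep
enough to produce a node in the core, a shell placed at the node for $k_1$
or for $k_2$ makes $D(k_2^2)/D(k_1^2)$ arbitrarily large or small.

Three of the simplifications made above can be relaxed. First, $W$ may
have a tail. If at most a fraction $\epsilon$ of the annihilation occurs
beyond $R$, the core accounts for between $(1-\epsilon)\Sigma$ and
$\Sigma$. The lower bound is then multiplied by $1-\epsilon$ and the upper
bound is divided by it.

Second, a source $s(r)$ of radius $b\le R$ multiplies Eq.~(\ref{amp}) by
$P(z)=\int_0^bs\varphi\,dr$. Suppose that
$\int_0^b|s\varphi|\,dr\le\kappa|P|$ on $[k_1^2,k_2^2]$, so that $\kappa$
measures cancellations within the source. Equation~(\ref{disc2}) implies
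$|\dot\varphi|\le\nu\tau|\varphi|$, and hence
$|\dot P/P|\le\kappa\nu\tau(b)$. Therefore
\begin{equation}
Q_b^{-2\kappa\nu}\le{\cal F}_{\rm extended}/{\cal F}\le Q_b^{2\kappa\nu},
\label{source}
\end{equation}
where $Q_b$ is given by Eq.~(\ref{Q}) with $b$ in place of $R$.

Third, the Coulomb force and the $n\bar n$ threshold can be kept exactly
outside the core, with isospin symmetry assumed only inside it, as in
Ref.~\cite{ZT}. An incoming $p\bar p$ wave then has the isospin components
$C_0\varphi_0$ and $C_1\varphi_1$ in the core. An isoscalar source picks
out $C_0$, and the annihilation rate into isoscalar states is proportional
to $|C_0|^2D_0$. Equation~(\ref{main}) holds unchanged with this rate in
place of $\Sigma$.

\begin{table}[t]
\caption{Bounds on ${\cal F}$ in the $^{11}S_0$ wave from
Eqs.~(\ref{main}) and (\ref{Qconst}), rounded outwards. The first row
fixes $k_1$ and each later row gives a value of $k_2$. The inelasticities
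are from Table~VIII of Ref.~\cite{ZT}, which assumes isospin symmetry. We
use $m=938.92$~MeV and $R=1.2$~fm.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$p_{\rm lab}$ & $M-2m$ & $k$ & $\eta$ & class A & class B\\
(MeV/$c$) & (MeV) & (fm$^{-1}$) & & & \\
\hline
100 & 2.7  & 0.2530 & 0.61 & 1 & 1\\
200 & 10.5 & 0.5040 & 0.48 & 1.48--1.63 & 1.39--1.67\\
300 & 23.2 & 0.7509 & 0.39 & 1.71--2.20 & 1.45--2.36\\
400 & 40.4 & 0.9922 & 0.31 & 1.70--2.73 & 1.23--3.13\\
500 & 61.4 & 1.2268 & 0.24 & 1.52--3.24 & 0.86--4.05\\
600 & 85.7 & 1.4540 & 0.18 & 1.22--3.73 & 0.49--5.28\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now turn to $J/\psi\to\omega p\bar p$. We take $\eta$ from the
partial-wave analysis of Zhou and Timmermans~\cite{ZT}, in which all
annihilation occurs within $R=1.2$~fm, and consider two classes of cores:
\begin{align}
\text{A:}\quad& V_R\ge0 &&(c=0),\nonumber\\
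\text{B:}\quad& V_R\ge-100~{\rm MeV}-W &&(c=1).
\end{align}
Class B allows, for example, an attraction of 1.1~GeV wherever $W=1$~GeV.
The results are listed in Table~\ref{tab}. They are evaluations of the
closed formulas above and involve no fit. As a check, the $^{11}S_0$ core
of Ref.~\cite{ZT} is a square well with $V_R=0$ and $W=161.7$~MeV, for
which $D$ is elementary. It gives ${\cal F}=1.92$ at 23.2~MeV and $2.14$
at 85.7~MeV, inside the class A intervals.

Thus every interaction of class B that reproduces these inelasticities
makes $|A|^2$ at least 45\% larger at 2.7~MeV than at 23.2~MeV. The
existence of this enhancement survives each of the following changes,
taken separately. Shifting both values of $\eta$ by 0.05 in the
unfavorable direction lowers the bound from 1.45 to 1.25. The bound stays
above one for $c=3$, or for a tail with $\epsilon=0.3$. A source with
$b=0.4$~fm changes it by at most a factor $e^{0.04\kappa}$.

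For $c=0$ the upper bound has a simple meaning. It says that $D$ does not
increase with energy. The reduced spectrum
$q^{-3}d\Gamma/dM\propto(1-\eta^2)/D$ therefore rises wherever $\eta$
falls. This does not depend on $V_0$, and over the range of
Table~\ref{tab} it holds for all cores with $V_R\ge-190$~MeV. In this
situation the FSI gives a fast onset of the spectrum and no peak. An
excess over phase space~\cite{HMS} and the absence of a
peak~\cite{BES07,BES13} are then both to be expected. The same bound
exposes a defect of the Watson--Migdal formula. For a completely absorbed
wave that formula gives $|A|^2\propto|S-1|^2/k^2=1/k^2$, whereas $|A|^2$
cannot fall faster than $1/k$.

The upper bound also restricts $J/\psi\to\gamma p\bar p$. Between 10.5 and
85.7~MeV, Eq.~(\ref{main}) gives for an isoscalar source
\begin{equation}
{\cal F}\le2.30\quad(c=0),\qquad {\cal F}\le3.17\quad(\text{class B}).
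\label{ceiling}
\end{equation}
BES described its signal by Eq.~(\ref{rate}) with
$|A|^{-2}\propto(M^2-M_0^2)^2+M_0^2\Gamma^2$, where
$M_0=1859^{+3}_{-10}{}^{+5}_{-25}$~MeV and $\Gamma<30$~MeV~\cite{Bai}. At
the same two energies above $2m_p$, this form gives ${\cal F}>11$ for the
central mass. It still gives ${\cal F}\simeq4.8$ for $M_0=1824$~MeV and
$\Gamma=30$~MeV. If the fit represents the $^1S_0$ intensity, isoscalar
FSI of class B is therefore excluded.

This conclusion needs little from the partial-wave analysis. Using only
$\eta\ge0$ at the lower energy, it holds whenever $\eta\le0.4$ at the
upper one. By Eq.~(\ref{source}), the bounds (\ref{ceiling}) also stay
below 4.8 for a source with $b=0.4$~fm and $\kappa\le2$. A pole generated
by the long-range force offers no way out, because that force was
arbitrary throughout.

One can also say what a pointlike isoscalar explanation would require.
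Choose $c=0$ and $V_<=V_R$, which is always allowed by Eq.~(\ref{cond}).
Then ${\cal F}>2.30$ is possible only if the node condition fails. In
other words, $V_R$ alone, enclosed by a hard wall at 1.2~fm, must have a
level below 88~MeV, whereas the empty cavity has its lowest level at
284~MeV.

An isovector admixture, as used in Refs.~\cite{Kang,Dai}, is not excluded,
since the two isospin amplitudes interfere. The interference cancels,
however, in the sum of the $\gamma p\bar p$ and $\gamma n\bar n$ spectra.
The isovector inelasticities at the two energies, 0.51 and
0.02~\cite{ZT}, give slightly smaller limits than Eq.~(\ref{ceiling}). If
both cores are in class B, the summed $|A|^2$ therefore falls by at most a
factor 3.17. At 85.7~MeV the ratio of the $n\bar n$ to the $p\bar p$ yield
must then be at least ${\cal F}/3.17-1$, which exceeds 2.4 for the central
BES parameters. A smaller ratio would point to a deep core, such as the
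isovector well of Ref.~\cite{ZT}, which lies outside class B.

Note that the bounds are conditional on a local, energy-independent core
and on a source with no energy dependence of its own. They do not cover
the nonlocal potentials of Refs.~\cite{Kang,Dai} or production through a
nearby meson resonance. They refer to the $^1S_0$ wave only. If higher
waves make up a fraction $f$ of the events at $k_2$, the lower bound for
the full spectrum is reduced by the factor $1-f$. The numbers rely on one
partial-wave analysis, whose uniqueness has been questioned~\cite{CHW}.
Table~\ref{tab} also omits the Coulomb force and the neutron--proton mass
difference, which matter at its first point. We have not compared it bin
by bin with the $\omega p\bar p$ data.

In summary, we have derived upper and lower bounds, with optimal
exponents, on the FSI enhancement in an absorptive $S$ wave. They depend
only on the inelasticity, the annihilation radius and a one-sided limit on
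the attraction in the core. The $^{11}S_0$ enhancement in
$J/\psi\to\omega p\bar p$, which Ref.~\cite{HMS} obtained from one
potential and the Watson--Migdal approximation, follows for a whole class
of interactions without that approximation. Below about 25~MeV its size is
fixed to within 25\% of the central value. The same class cannot produce
the line shape fitted in $J/\psi\to\gamma p\bar p$ from a short-ranged
isoscalar source.

\begin{thebibliography}{99}
\bibitem{Bai}
J.~Z.~Bai {\it et al.}, Phys. Rev. Lett. {\bf 91}, 022001 (2003)
[arXiv:hep-ex/0303006].
\bibitem{BES12}
M.~Ablikim {\it et al.}, Phys. Rev. Lett. {\bf 108}, 112003 (2012).
\bibitem{BES07}
M.~Ablikim {\it et al.}, Eur. Phys. J. C {\bf 53}, 15 (2008)
[arXiv:0710.5369].
\bibitem{BES13}
M.~Ablikim {\it et al.}, Phys. Rev. D {\bf 87}, 112004 (2013)
[arXiv:1303.3108].
\bibitem{HMS}
J.~Haidenbauer, U.-G.~Mei{\ss}ner and A.~Sibirtsev,
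Phys. Lett. B {\bf 666}, 352 (2008) [arXiv:0804.1469].
\bibitem{WM}
K.~M.~Watson, Phys. Rev. {\bf 88}, 1163 (1952);
A.~B.~Migdal, Sov. Phys. JETP {\bf 1}, 2 (1955).
\bibitem{Entem}
D.~R.~Entem and F.~Fern\'andez, Phys. Rev. D {\bf 75}, 014004 (2007).
\bibitem{Kang}
X.-W.~Kang, J.~Haidenbauer and U.-G.~Mei{\ss}ner,
Phys. Rev. D {\bf 91}, 074003 (2015) [arXiv:1502.00880].
\bibitem{Dai}
L.-Y.~Dai, J.~Haidenbauer and U.-G.~Mei{\ss}ner,
Phys. Rev. D {\bf 98}, 014005 (2018) [arXiv:1804.07077].
\bibitem{MS}
A.~I.~Milstein and S.~G.~Salnikov, Nucl. Phys. A {\bf 966}, 54 (2017)
[arXiv:1701.05741].
\bibitem{DLW}
J.-P.~Dedonder, B.~Loiseau and S.~Wycech,
Phys. Rev. C {\bf 97}, 065206 (2018) [arXiv:1802.00763].
\bibitem{recent}
T.~Ji and U.-G.~Mei{\ss}ner, arXiv:2607.06168;
S.~G.~Salnikov, A.~E.~Bondar and A.~I.~Milstein, arXiv:2608.08769.
\bibitem{CHW}
J.~Carbonell, G.~Hupin and S.~Wycech,
Eur. Phys. J. A {\bf 59}, 259 (2023) [arXiv:2309.14831].
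\bibitem{HF}
W.~Hauser and H.~Feshbach, Phys. Rev. {\bf 87}, 366 (1952).
\bibitem{BSS}
K.~Blum, R.~Sato and T.~R.~Slatyer, JCAP {\bf 06}, 021 (2016).
\bibitem{Bugg}
D.~V.~Bugg, Phys. Lett. B {\bf 598}, 8 (2004) [arXiv:hep-ph/0406293].
\bibitem{DKV}
O.~D.~Dalkarov, P.~A.~Khakhulin and A.~Yu.~Voronin, arXiv:0906.0266.
\bibitem{Wigner}
E.~P.~Wigner, Phys. Rev. {\bf 98}, 145 (1955);
H.-W.~Hammer and D.~Lee, arXiv:1002.4603.
\bibitem{ZT}
D.~Zhou and R.~G.~E.~Timmermans, Phys. Rev. C {\bf 86}, 044003 (2012)
[arXiv:1210.7074].
\end{thebibliography}
\end{document}
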